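\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cH}{\mathcal H}
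\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}

\begin{document}

\title[Ruelle resonances on nilmanifolds]{Ruelle resonances for automorphisms of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the correlations of an arbitrary automorphism of a compact nilmanifold to every exponential order, and we decide exactly when this is an expansion in Ruelle resonances. In that case we describe the resonances in terms of coadjoint orbits. They are all algebraic units.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe the Ruelle spectrum of the automorphisms of compact nilmanifolds. Let $G$ be a connected and simply connected nilpotent Lie group with Lie algebra $\g$, let $\Gamma$ be a lattice in $G$, and let $\alpha$ be an automorphism of $G$ with $\alpha(\Gamma)=\Gamma$. Then $Uu=u\circ\alpha$ is a unitary operator on $L^2(M)$, where $M=\Gamma\backslash G$. For smooth $u$ and $v$ one would like to expand the correlations $\lk U^nu,v\rk$, up to errors of arbitrarily fast exponential decay, into terms of the form $n^iz^n$. The numbers $z$ which appear are the \emph{Ruelle resonances}. Such an expansion has been obtained for
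\begin{enumerate}
\item ergodic automorphisms of tori, where Fourier series show that $1$ is the only resonance (compare Lind \cite{Lind});
\item partially hyperbolic automorphisms of three-dimensional Heisenberg manifolds (by Faure \cite{Fau}, by Forni \cite{For} on the basis of \cite{FF}, and by Butterley and Kim \cite{BK}; the theory of Faure and Tsujii \cite{FT} also covers higher Heisenberg manifolds if the map on the base torus is hyperbolic);
\item automorphisms whose differential has no root of unity as an eigenvalue, where again $1$ is the only resonance (by Wang \cite{Wang}).
\end{enumerate}
For general ergodic automorphisms, Gorodnik and Spatzier \cite{GS} proved exponential decay, and Wang \cite{Wang} gave an explicit exponent. As explained in the introduction of \cite{Wang}, an analysis of the resonances has been confined to the few cases with explicit models. We shall carry it out in arbitrary step, with no assumption of ergodicity or semisimplicity.

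We also write $\alpha$ for the differential, and we let $\sigma$ be its semisimple part. \emph{We assume throughout that no eigenvalue of $\alpha$ is a root of unity different from $1$.} This is harmless: it holds for some power $\alpha^m$, and the results for $\alpha^m$, applied to $u,Uu,\dots,U^{m-1}u$, describe all correlations of $\alpha$.

Let $\cO$ be the set of coadjoint orbits $O\subseteq\g^*$ whose Kirillov representation occurs in $L^2(M)$, and let $m(O)$ be its multiplicity. We call $O$ \emph{neutral} if it contains a functional $f$ which is fixed by $\sigma$. Then $\sigma$ acts on the symplectic space $\g/\g(f)$, where $\g(f)$ is the radical of the form $f([\cdot,\cdot])$. Its eigenvalues there can be listed as
$$\lambda_1,\dots,\lambda_k,\ \lambda_1^{-1},\dots,\lambda_k^{-1}\quad\text{with}\quad |\lambda_j|\ge1,\quad 2k=\dim O,$$
and they do not depend on $f$ (see Lemma \ref{lem-conj}). We fix square roots and put
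$$z(O,a)=\prod_{j=1}^k\lambda_j^{-a_j-1/2}\qquad(a\in\NN_0^k).$$
Let $\cR\subseteq(0,1]$ be the set of all $|z(O,a)|$ with $O\in\cO$ neutral. Since the $\lambda_j$ are eigenvalues of $\alpha$, this set can accumulate only at $0$. We write $\|\cdot\|_s$ for the Sobolev norms on $M$. Our first result says that the correlations always split into bands, one for each radius in $\cR$.

\begin{theorem}\label{thm-bands}
There are continuous sesquilinear forms $B_\rho$, $\rho\in\cR$, on $C^\infty(M)$ with the following property. For every $\varepsilon>0$ there exist $C$ and $s$ such that
\begin{align*}
\Big|\lk U^nu,v\rk-\sum_{\rho\ge\varepsilon}B_\rho(U^nu,v)\Big|&\le C\varepsilon^n\|u\|_s\|v\|_s&&(n\ge0),\\
|B_\rho(U^nu,v)|&\le C(1+|n|)^C\rho^n\|u\|_s\|v\|_s&&(n\in\ZZ,\ \rho\ge\varepsilon).
\end{align*}
For every $\rho\in\cR$ there are $u,v\in C^\infty(M)$ with $\limsup_{n\to\infty}|\lk U^nu,v\rk|^{1/n}=\rho$.
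\end{theorem}

The next question is whether the bands consist of resonances. Already on a Heisenberg manifold infinitely many orbits contribute to each band, so we have to admit infinite sums. We say that $\alpha$ has a \emph{resonance expansion} if there are sesquilinear forms $P_{z,i}$ on $C^\infty(M)$, for $z\in\CC\setminus\{0\}$ and $i\in\NN_0$, such that the following holds for each $\varepsilon>0$. The nonzero $P_{z,i}$ with $|z|\ge\varepsilon$ involve only finitely many values of $|z|$ and of $i$, and for suitable $C,s$ and all $n\ge0$ we have
$$\sum_{|z|\ge\varepsilon,\,i}|P_{z,i}(u,v)|\le C\|u\|_s\|v\|_s,\qquad
\Big|\lk U^nu,v\rk-\sum_{|z|\ge\varepsilon,\,i}P_{z,i}(u,v)\,n^iz^n\Big|\le C\varepsilon^n\|u\|_s\|v\|_s.$$
Such forms are unique (see Remark \ref{rem-unique}). We call $z$ a \emph{resonance} if some $P_{z,i}$ is nonzero, and we call the rank of $P_{z,0}$ its \emph{multiplicity}.

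Let $\g^0$ be the subalgebra spanned by the generalized eigenspaces of $\alpha$ for eigenvalues of modulus one, and let $\fn$ be the largest ideal of $\g^0$ which is contained in $(\sigma-1)\g^0$. Note that $\fn$ is $\alpha$-invariant, and that $\fn=0$ if $1$ is the only eigenvalue of modulus one. Our main results are the following two theorems.

\begin{theorem}\label{thm-resonances}
Suppose that $\alpha$ acts semisimply on $\g^0/\fn$. Then $\alpha$ has a resonance expansion. For every neutral $O\in\cO$ there are a choice of $\lambda_1,\dots,\lambda_k$ as above and roots of unity $\zeta_{O,1},\dots,\zeta_{O,m(O)}$ such that the resonances, counted with multiplicity, are precisely the numbers
$$\zeta_{O,l}\,z(O,a)\qquad(O\in\cO\text{ neutral},\ 1\le l\le m(O),\ a\in\NN_0^k).$$
In particular, all resonances are algebraic units. If $\alpha$ is semisimple, then $P_{z,i}=0$ for $i>0$.
\end{theorem}

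\begin{theorem}\label{thm-converse}
Suppose that $\alpha$ does not act semisimply on $\g^0/\fn$. Then there are $\rho\in\cR$ and $u,v\in C^\infty(M)$ such that $\rho^{-n}\lk U^nu,v\rk$ tends to $0$, but not exponentially fast. In particular, $\alpha$ has no resonance expansion.
\end{theorem}

Thus resonances exist whenever $\alpha$ is isometric in its neutral directions, but there are exponentially mixing automorphisms for which they do not. The numbers $\zeta_{O,l}$ arise as eigenvalues of a matrix of finite order; we do not give a closed formula for them.

We proceed as follows. In \S\ref{sec-prel} we collect some facts on Kirillov theory and on heights. In \S\ref{sec-neutral} we show that only the neutral orbits matter, and in \S\ref{sec-model} we linearize $\sigma$ on each of them, with bounds which allow us to sum over all orbits. Theorem \ref{thm-bands} is proved in \S\ref{sec-bands}, and Theorems \ref{thm-resonances} and \ref{thm-converse} are proved in \S\ref{sec-res}. Some examples are given in \S\ref{sec-ex}. An appendix contains the lemma on lattice-invariant distributions which is responsible for the roots of unity.

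\section{Some preliminaries on nilmanifolds}\label{sec-prel}

As a general reference we use the book \cite{CG}. Let $\g=\g^{(1)}\supseteq\dots\supseteq\g^{(c+1)}=0$ be the descending central series, and let $\g_\QQ$ be the rational span of $\log\Gamma$. The integral span of $\log\Gamma$ is an $\alpha$-invariant lattice, so the eigenvalues of $\alpha$ are algebraic units. We write
$$\alpha=\sigma\upsilon,\qquad\upsilon=e^\nu,$$
for the Jordan decomposition. Here $\sigma$ and $\upsilon$ are commuting automorphisms of $\g_\QQ$, and $\nu$ is a nilpotent derivation. We have $\g=\g^+\oplus\g^0\oplus\g^-$, according to whether the eigenvalues have modulus $>1$, $=1$ or $<1$. These are subalgebras, and $\g^0$ normalizes $\g^\pm$. Let $\kappa$ be the smallest modulus of an eigenvalue on $\g^+$, with $\kappa=2$ if $\g^+=0$. We fix an inner product on $\g$ for which $\sigma$ is normal, and an orthonormal basis $X_1,\dots,X_d$.

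For a smooth vector $u$ of a unitary representation we let $\|u\|_s^2$ be the sum of all $\|X_{i_1}\cdots X_{i_t}u\|^2$ with $0\le t\le s$. We say that a unitary operator $S$ between two representations \emph{implements} an automorphism $\beta$ if $g\,S=S\,\beta(g)$ for all $g\in G$. In this case
\begin{equation}\label{eq-implement}
\|Su\|_s\le C_s(1+\|\beta\|)^s\|u\|_s .
\end{equation}
We let $G$ act on $L^2(M)$ by right translation. Then $U$ implements $\alpha$.

Put $e(t)=e^{2\pi it}$. For $f\in\g^*$ let $\pi_f$ be the irreducible representation induced by the character $e\circ f\circ\log$ of a polarizing subgroup. We have $L^2(M)=\bigoplus_{O\in\cO}\cH_O$, where $\cH_O$ is a finite multiple of $\pi_f$, $f\in O$. We write $u_O$ for the components of $u$. Note that $\|u\|_s^2=\sum_O\|u_O\|_s^2$ and $U\cH_O=\cH_{O\circ\alpha}$.

\begin{remark}\label{rem-facts}
We shall use the following classical results.\\
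{\bf (a)} There are lattices $\Gamma_0\subseteq\Gamma\subseteq\Gamma_1$ whose logarithms are additive lattices in $\g$. For a lattice $\Gamma'$ of this kind, $\pi_f$ occurs in $L^2(\Gamma'\backslash G)$ if and only if the orbit of $f$ meets the dual lattice of $\log\Gamma'$ (Moore \cite{Moo}). Hence every $O\in\cO$ meets the dual lattice $L$ of $\log\Gamma_0$, and every $f\in\g_\QQ^*$ has a positive integral multiple whose orbit lies in $\cO$.\\
{\bf (b)} For a simply connected nilpotent Lie group, $f\mapsto\pi_f$ induces a homeomorphism from the space of coadjoint orbits onto the unitary dual (Brown \cite{Bro}; see also \cite[\S6]{EK}).\\
{\bf (c)} If $h$ is an integrable function on a locally compact group, then the set of irreducible representations $\pi$ with $\|\pi(h)\|\ge\frac12$ is quasi-compact (see \cite[3.3.7]{Dix}).
\end{remark}

For $O\in\cO$ we put $|O|=2+\min\{\|f\|:f\in O\cap L\}$. All constants below may depend on $G,\Gamma,\alpha$ and on the orders of derivatives and expansions, but not on $O$ or $n$, unless $O$ has been fixed.

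\begin{lemma}\label{lem-size}
For all $s,t\in\NN_0$ and all smooth $u\in\cH_O$ we have $\|u\|_s\le C|O|^{-t}\|u\|_{s+t}$.
\end{lemma}

\begin{proof}
By iteration and by summing over irreducible components, it suffices to show that $|O|\le CT$ if $u$ is a smooth unit vector of $\pi=\pi_f$, $f\in O$, and $T=\|u\|_1$.

Let $\tilde G$ be the free nilpotent Lie group of step $c$ on generators $\tilde X_1,\dots,\tilde X_d$, and let $q:\tilde G\to G$ be the surjective homomorphism with $\tilde X_j\mapsto X_j/T$. Then $\tilde\pi=\pi\circ q$ satisfies $\|\tilde\pi(\exp t\tilde X_j)u-u\|\le|t|$. By Chow's theorem, the products of elements $\exp t_i\tilde X_{j_i}$ with $\sum|t_i|<\frac12$ form a neighbourhood of the identity. If $h$ is a fixed probability density supported there, then $\|\tilde\pi(h)\|\ge\frac12$. By parts (b) and (c) of Remark \ref{rem-facts}, the orbit $O\circ q$ of $\tilde\pi$ meets a ball in $\tilde\g^*$ which depends only on $h$. Evaluating at the $\tilde X_j$, we find $f\in O$ with $\|f\|\le CT$.

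Now write $f=f_0\circ\Ad(\gamma g)$ with $f_0\in O\cap L$, $\gamma\in\Gamma_0$, and $g$ in a fixed compact set. Then $f_0\circ\Ad(\gamma)\in O\cap L$ has norm at most $C'T$.
\end{proof}

\begin{remark}\label{rem-height}
We fix a basis of $\g_\QQ$. A rational vector or matrix has \emph{height at most $H$}, where $H\ge2$, if its entries are bounded by $H$ and have a common denominator at most $H$. A subspace has height at most $H$ if it has a basis of such vectors.\\
{\bf (a)} By Cramer's rule, sums, intersections, kernels, images and inverses formed from data of height $H^{O(1)}$ have height $H^{O(1)}$. If a linear system of height $H^{O(1)}$ has a real solution, then it has a rational solution of height $H^{O(1)}$.\\
{\bf (b)} If a subspace of height $H^{O(1)}$ is $\sigma$-invariant, then there is a projection onto it which commutes with $\sigma$ and has height $H^{O(1)}$. Indeed, let $P$ be any projection onto it of height $H^{O(1)}$. Conjugation by $\sigma$ is semisimple, and the component of $P$ in its fixed space is $\sum_jc_j\sigma^jP\sigma^{-j}$ with fixed rational numbers $c_j$ of sum one. This is a projection onto the same subspace.
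\end{remark}

\section{Neutral orbits}\label{sec-neutral}

In this section we show that an orbit which is not neutral cannot be small at two distant times. We move up the descending central series. For $f\in\g^*$ and $1\le j\le c$ put
$$\fs_j=\{X\in\g:f([X,\g^{(j+1)}])=0\},\qquad \ft_j=\{(f\circ\ad X)|_{\g^{(j)}}:X\in\fs_j\}.$$
These spaces depend only on $f|_{\g^{(j+1)}}$, whose stabilizer in $G$ is $\exp\fs_j$. For $X\in\fs_j$ we have
\begin{equation}\label{eq-linear}
f\circ\Ad(\exp X)=f+f\circ\ad X\quad\text{on }\g^{(j)} .
\end{equation}
Hence, if $f'=f$ on $\g^{(j+1)}$, then the restrictions of $f$ and $f'$ to $\g^{(j)}$ are $G$-conjugate if and only if their difference lies in $\ft_j$.

\begin{lemma}\label{lem-conj}
Suppose that the restrictions of $f,f'\in\g^*$ to $\g^{(j)}$ are $G$-conjugate. If $f$ and $f'$ are rational of height at most $H$, then these restrictions are conjugate by an element whose logarithm is rational of height $H^{O(1)}$. If $f$ and $f'$ are fixed by $\sigma$, then they are conjugate by an element which is fixed by $\sigma$.
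\end{lemma}

\begin{proof}
Assume that we have already arranged $f'=f$ on $\g^{(i+1)}$, for some $i\ge j$. By \eqref{eq-linear}, the equation $f\circ\ad X=f-f'$ on $\g^{(i)}$ has a solution $X\in\fs_i$. In the first case we may choose $X$ of height $H^{O(1)}$. In the second case the equation is $\sigma$-equivariant, and we may replace $X$ by its $\sigma$-fixed component. Now replace $f'$ by $f'\circ\Ad(\exp X)$ and continue.
\end{proof}

The estimate \eqref{eq-liouville} in the next proof is of the kind used by Katznelson \cite{Kat} for tori.

\begin{proposition}\label{prop-neutral}
There is $\delta>0$ such that the following are true for all $O\in\cO$.
\begin{enumerate}
\item If $O$ is neutral, then it contains a $\sigma$-fixed rational functional $f_O$ of height $|O|^{O(1)}$.
\item If $O$ is not neutral, then $\max(|O|,|O\circ\alpha^n|)\ge\delta e^{\delta n}$ for all $n\ge0$.
\end{enumerate}
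\end{proposition}

\begin{proof}
Suppose that $f\in O$ is rational of height $|O|^{O(1)}$ and that $f|_{\g^{(j+1)}}$ is fixed by $\sigma$. For $j=c$ such an $f$ exists by the definition of $|O|$. The spaces $\fs_j$ and $\ft_j$ are then $\sigma$-invariant of height $|O|^{O(1)}$. Write $f|_{\g^{(j)}}=f_0+\xi$, where $f_0$ is fixed by $\sigma$ and $\xi$ lies in the sum of the other eigenspaces. If $\xi\in\ft_j$, we use \eqref{eq-linear} to remove $\xi$, keeping the height $|O|^{O(1)}$, and we pass to $j-1$. If this works down to $j=1$, then $O$ is neutral and we have found $f_O$.

Assume therefore that $\xi\notin\ft_j$ at some step. Let $P$ be a projection of $(\g^{(j)})^*$ with kernel $\ft_j$ which commutes with $\sigma$ and has height $|O|^{O(1)}$, and put $\eta=P\xi\neq0$. We claim that
\begin{equation}\label{eq-liouville}
\|\eta\circ\sigma^n\|\ge\kappa^n|O|^{-O(1)}\qquad(n\ge0).
\end{equation}
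Let $\eta_\lambda$ be the components of $\eta$ in the complex eigenspaces. The eigenvalues $\lambda$ with $\eta_\lambda\ne0$ form a nonempty Galois-stable set of algebraic units, none of which is a root of unity. By Kronecker's theorem one of them satisfies $|\lambda|\ge\kappa$. After multiplication by an integer of size $|O|^{O(1)}$, the coordinates of $\eta_\lambda$ are integers in a fixed number field, and all their conjugates have size $|O|^{O(1)}$. Taking the norm of a nonzero coordinate, we get $\|\eta_\lambda\|\ge|O|^{-O(1)}$. This proves the claim.

Now let $f'\in O\circ\sigma^n$ be rational of height at most $H$, where $H\ge|O|$. The point $f\circ\sigma^n$ of the same orbit agrees with $f$ on $\g^{(j+1)}$. So Lemma \ref{lem-conj}, applied to $f$ and $f'$, allows us to assume that $f'=f$ on $\g^{(j+1)}$, with $f'$ of height $H^{O(1)}$. Then $f'$ and $f\circ\sigma^n$ differ on $\g^{(j)}$ by an element of $\ft_j$. Thus $\eta\circ\sigma^n=P(f'|_{\g^{(j)}}-f_0)$, and \eqref{eq-liouville} gives
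\begin{equation}\label{eq-escape}
\kappa^n\le H^{O(1)} .
\end{equation}
If $O$ were neutral, we could take $f'=f$ for all $n$, which contradicts \eqref{eq-escape}. This proves (1). For (2) take $f'=f''\circ\upsilon^{-n}$ with $f''\in(O\circ\alpha^n)\cap L$ of minimal norm. Since $\upsilon^{-n}$ is a polynomial in $n$, we may take $H=(n+|O|+|O\circ\alpha^n|)^{O(1)}$ in \eqref{eq-escape}.
\end{proof}

\begin{corollary}\label{cor-negligible}
For every $\varepsilon>0$ there are $C$ and $s$ such that
$$\sum_{O\text{ not neutral}}|\lk U^nu_O,v\rk|\le C\varepsilon^n\|u\|_s\|v\|_s\qquad(n\ge0).$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem-size} and Proposition \ref{prop-neutral}, the term belonging to $O$ is at most
$$\|u_O\|\,\|v_{O\circ\alpha^n}\|\le Ce^{-\delta sn}\|u_O\|_s\|v_{O\circ\alpha^n}\|_s .$$
Choose $s$ large and use the Cauchy--Schwarz inequality.
\end{proof}

\section{The linear model}\label{sec-model}

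Throughout this section $f\in\g_\QQ^*$ is fixed by $\sigma$ and has height at most $H$. We realize $\pi=\pi_f$ by a recursion which goes back to Kirillov and Howe (see \cite{How} and \cite[\S5]{EK}): one divides by the largest ideal in $\ker f$ and passes to the centralizer of an abelian ideal in the second centre. We take for this ideal the centre of the second centre, so that every step is rational and equivariant. As a consequence, the recursion ends at a Heisenberg algebra instead of a polarization.

Put $\g_0=\g$. Given $\g_i$, let $\fj_i$ be the largest ideal of $\g_i$ in $\ker f$. Let $\fz_i/\fj_i$ be the centre of $\g_i/\fj_i$, let $\fa_i/\fj_i$ be the centre of its second centre, and put
$$\g_{i+1}=\{X\in\g_i:f([X,\fa_i])=0\}.$$
We stop at the first $r$ with $\g_{r+1}=\g_r$. Let $\pi_i$ be the representation of $G_i=\exp\g_i$ which belongs to $f|_{\g_i}$, and let $\cS_i$ be its space of smooth vectors.

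\begin{lemma}\label{lem-chain}
All these subspaces are rational of height $H^{O(1)}$, and they are invariant under every automorphism of $\g$ which fixes $f$. Moreover:
\begin{enumerate}
\item $\g_{i+1}$ contains $\fa_i$ and $[\g_i,\g_i]$, and $f([\cdot,\cdot])$ is a perfect pairing of $\g_i/\g_{i+1}$ with $\fa_i/\fz_i$.
\item $\pi_i\cong\ind_{G_{i+1}}^{G_i}\pi_{i+1}$.
\item $\g_r/\fj_r$ is a Heisenberg algebra or has dimension at most one, and $\g(f)\subseteq\fz_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\fj_i$ is given by the equations $f(\ad Y_1\cdots\ad Y_m(X))=0$, where $0\le m<c$ and the $Y_j$ run through a basis of $\g_i$. The other spaces are also given by linear equations, so the first assertion follows from Remark \ref{rem-height}.

Since $\fz_i\cap\ker f$ is an ideal of $\g_i$, it equals $\fj_i$. As $[\g_i,\fa_i]\subseteq\fz_i$, it follows that $\g_{i+1}/\fj_i$ is the centralizer of $\fa_i/\fj_i$. Together with the Jacobi identity this gives (1). A polarization in $\g_{i+1}$ contains $\fa_i$, so its orthogonal space in $\g_i$ lies in $\g_{i+1}$. It is therefore a polarization in $\g_i$, which gives (2).

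For (3) we work in $\g_r/\fj_r$, with centre $\fz$ and second centre $\fz'$. Since $\fa_r=\fz_r$, the form $f([\cdot,\cdot])$ is nondegenerate on $\fz'/\fz$. Hence the algebra is the sum of $\fz'$ and the centralizer of $\fz'$. This centralizer is an ideal which meets $\fz'$ in $\fz$, so by nilpotence it equals $\fz$. Thus $\g_r/\fj_r=\fz'$. Finally, $\g(f)$ lies in every $\g_i$, and hence in the radical $\fz_r$ of the form on $\g_r$.
\end{proof}

We choose $\sigma$-invariant subspaces of height $H^{O(1)}$ such that
$$\g_i=V_i\oplus\g_{i+1},\quad \fa_i=V_i'\oplus\fz_i\quad(i<r),\qquad\g_r\cap\ker f=V_r\oplus\fj_r .$$
Then $\pi_r$ is the Schr\"odinger representation for the symplectic space $V_r$, which may be zero. For $i<r$ we let $\pi_i$ act by right translation on functions $F$ on $G_i$ with $F(hg)=\pi_{i+1}(h)F(g)$ for $h\in G_{i+1}$. We identify $F$ with the function $\varphi(v)=F(\exp v)$ on $V_i$.

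\begin{remark}\label{rem-weil}
By a \emph{Weil operator} we mean an operator of the metaplectic representation multiplied by a root of unity. We need the following facts (see \cite[Chapter 4]{Fol} and \cite{LV}).\\
{\bf (a)} Every linear symplectic map is implemented in the Schr\"odinger representation by a Weil operator, which is unique up to a root of unity. Products, inverses and tensor products of Weil operators are Weil operators.\\
{\bf (b)} The substitution $\varphi\mapsto|\det A|^{1/2}\varphi\circ A$ by an invertible linear map $A$ is a Weil operator.\\
{\bf (c)} A rotation of the symplectic plane is implemented by the Weil operator which multiplies the Hermite function $h_b$ by $\lambda^{-b-1/2}$, where $\lambda$ is one of the two eigenvalues of the rotation.
\end{remark}

An automorphism $\beta$ which fixes $f$ acts symplectically on $(\g_r\cap\ker f)/\fj_r\cong V_r$. Let $W_\beta^{(r)}$ be a Weil operator which implements this action, and define recursively
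\begin{equation}\label{eq-W}
(W_\beta^{(i)}F)(g)=\big|\det\beta|_{\g_i/\g_{i+1}}\big|^{1/2}\,W_\beta^{(i+1)}\big(F(\beta g)\big).
\end{equation}
Then $W_\beta^{(i)}$ is unitary and implements $\beta$ in $\pi_i$. We put $W_\beta=W_\beta^{(0)}$.

We call an operator on $\cS_i$ \emph{tame} if it is of the form $d\pi_i(D)$, where $D$ is a noncommutative polynomial in an orthonormal basis of $\g_i$, of degree $O(1)$ and with complex coefficients of size $H^{O(1)}$. Sums and products of a bounded number of tame operators are tame. We order the $\lambda_j$ so that $|\lambda_j|>1$ exactly for $j\le p$, and we put $q=k-p$.

\begin{proposition}\label{prop-model}
The representation $\pi$ can be realized on $L^2(\RR_x^p\times\RR_y^q)$ such that the following are true.
\begin{enumerate}
\item The smooth vectors form the Schwartz space $\cS$, and the image of the enveloping algebra $\cU(\g_\CC)$ is the algebra $\cW$ of differential operators with polynomial coefficients. The operators $x_j,\partial_{x_j},y_j,\partial_{y_j}$ are tame.
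\item For suitable choices of $W_\sigma$ and of $\lambda_{p+1},\dots,\lambda_k$ we have
$$(W_\sigma\varphi)(x,\cdot)=|\det A|^{1/2}E\big(\varphi(Ax,\cdot)\big).$$
Here $A$ is a real normal matrix with eigenvalues $\lambda_1,\dots,\lambda_p$, and $Eh_b=\prod_j\lambda_{p+j}^{-b_j-1/2}\,h_b$ for the Hermite basis $(h_b)$ of $L^2(\RR^q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i<r$ and Schwartz functions $\varphi:V_i\to\cS_{i+1}$ we have
\begin{align*}
(d\pi_i(X)\varphi)(v)&=d\pi_{i+1}(e^{\ad v}X)\varphi(v)&&(X\in\g_{i+1}),\\
(d\pi_i(X)\varphi)(v)&=2\pi i\big(f(X)+f([v,X])\big)\varphi(v)&&(X\in\fa_i),\\
(d\pi_i(X)\varphi)(v)&=\partial_X\varphi(v)+d\pi_{i+1}(Q(v,X))\varphi(v)&&(X\in V_i).
\end{align*}
Here $Q(v,X)\in[\g_i,\g_i]$ is the derivative of $\exp(v)\exp(tX)\exp(-v-tX)$ at $t=0$, which is a universal Lie polynomial. The second formula and Lemma \ref{lem-chain}(1) show that multiplication by a linear form of norm one on $V_i$ is tame. For a unit vector $X\in\g_{i+1}$ write $e^{-\ad v}X=\sum_\gamma v^\gamma X_\gamma$ in orthonormal coordinates. By the first formula, $\sum_\gamma v^\gamma d\pi_i(X_\gamma)$ is the operator which applies $d\pi_{i+1}(X)$ to the values of $\varphi$. Hence tame operators on $\cS_{i+1}$ act as tame operators on such functions $\varphi$. The third formula now shows that $\partial_X$ is tame for all unit vectors $X\in V_i$.

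In particular, the Sobolev norms of $\pi_i$ define the usual topology on the Schwartz functions $V_i\to\cS_{i+1}$. These functions form a dense invariant space of smooth vectors, and such a space is dense in $\cS_i$ by \cite{Pou}. By completeness it equals $\cS_i$.

Consider now the external orthogonal sum $\cV=\bigoplus_{i<r}(V_i\oplus V_i')\oplus V_r$. Let $X\in V_i$ act by $\partial_X$ and $X\in V_i'$ by multiplication with $2\pi if([v,X])$, for $i<r$, and let $X\in V_r$ act by $d\pi_r(X)$. Call these operators $D(X)$. They generate the Schr\"odinger representation for a $\sigma$-invariant symplectic form $\omega$ on $\cV$. We have just seen that $D(X)$ is tame if $\|X\|\le H^{O(1)}$, that these operators generate $d\pi(\cU(\g_\CC))$, and that both representations have the same smooth vectors. By \eqref{eq-W}, $W_\sigma$ is a tensor product of linear substitutions and of $W_\sigma^{(r)}$. So it is a Weil operator for the action of $\sigma$ on $\cV$.

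The eigenvalues of $\sigma$ on $\cV$ are those on $\g/\g(f)$. Indeed, $\fa_i/\fz_i$ embeds as an isotropic subspace in the symplectic space $\g_i/\g_i(f)$. Its orthogonal space is $\g_{i+1}/\g_i(f)$, and the symplectic reduction is $\g_{i+1}/\g_{i+1}(f)$.

It remains to choose a good basis of $\cV$. Write $\omega(X,X')=\lk JX,X'\rk$. Then $\|J^{\pm1}\|\le H^{O(1)}$ by Remark \ref{rem-height}. The two factors in the polar decomposition $\sigma=\sigma_e\sigma_h$ commute and are symplectic, so that $J\sigma_e=\sigma_eJ$ and $J\sigma_h=\sigma_h^{-1}J$. Hence $|J|$ commutes with both factors, and $\sigma$ is still normal for the new inner product $\lk|J|\cdot,\cdot\rk$. The complex structure $J_1=J|J|^{-1}$ interchanges the expanded and contracted subspaces $\cV^\pm$, and $\sigma$ is unitary on their orthogonal complement $\cV^0$. With respect to the new inner product, choose an orthonormal basis $e_1,\dots,e_p$ of $\cV^+$ and a complex orthonormal eigenbasis $e_{p+1},\dots,e_k$ of $\cV^0$. The vectors $e_j,J_1e_j$ form a symplectic basis, and their original norms are at most $H^{O(1)}$. By the Stone--von Neumann theorem we may realize $D(e_j)$ as the $j$th partial derivative on $\RR^k$, and $D(J_1e_j)$ as $2\pi i$ times the $j$th coordinate. This gives (1). By Remark \ref{rem-weil}, (2) holds after $W_\sigma^{(r)}$ is multiplied by a root of unity.
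\end{proof}

\section{The bands}\label{sec-bands}

Let $O\in\cO$ be neutral. We apply Proposition \ref{prop-model} to $f=f_O$, with $H=|O|^{O(1)}$, and we identify $\cH_O$ with $L^2(\RR^p\times\RR^q)\otimes\cM_O$, where $\cM_O$ is the space of intertwiners from $\pi$ to $L^2(M)$. Thus the elements of $\cH_O$ are functions on $\RR^p$ with values in $L^2(\RR^q)\otimes\cM_O$. We write $W$ for $W_\sigma\otimes1$. By Lemma \ref{lem-size}, for every $N$ there are $C$ and $s$, \emph{independent of $O$}, such that
\begin{equation}\label{eq-tame}
\|D\varphi\|\le C\|\varphi\|_s\quad\text{for every product $D$ of at most $N$ tame operators.}
\end{equation}

The linear model is analysed by a Taylor expansion, as in \cite{Fau,FT}. Let $w_1,\dots,w_p$ be orthonormal complex linear forms on $\RR^p$ with $w_j\circ A=\lambda_jw_j$. For $a\in\NN_0^p$ and smooth $\varphi\in\cH_O$ put
$$\Lambda_a\varphi=\int_{\RR^p}w(x)^a\varphi(x)\,dx,$$
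and define $\Lambda_a'\varphi$ by the requirement that $\sum_a\overline{w(x)^a}\,\Lambda_a'\varphi$ is the Taylor series of $\varphi$ at $0$. For $p=0$, both $\Lambda_0$ and $\Lambda_0'$ are the identity. With $\rho_O=|\det A|^{-1/2}$ and $\lambda^a=\prod_{j\le p}\lambda_j^{a_j}$, a change of variables gives
\begin{equation}\label{eq-eigen}
\Lambda_aW^n=\rho_O^n\lambda^{-na}E^n\Lambda_a\qquad(n\in\ZZ).
\end{equation}
Note that $\cR$ is the set of all numbers $\rho_O|\lambda^{-a}|$.

\begin{lemma}\label{lem-taylor}
For every $N\ge1$ there are $C$ and $s$, independent of $O$, such that $\|\Lambda_a\varphi\|+\|\Lambda_a'\varphi\|\le C\|\varphi\|_s$ for $|a|<N$, and
$$\Big|\lk W^n\varphi,\psi\rk-\sum_{|a|<N}\lk\Lambda_aW^n\varphi,\Lambda_a'\psi\rk\Big|\le C\kappa^{-nN}\|\varphi\|_s\|\psi\|_s\qquad(n\ge0).$$
\end{lemma}

\begin{proof}
By \eqref{eq-tame}, the Cauchy--Schwarz inequality and the Sobolev inequality for Hilbert space valued functions, the quantities $\int(1+|x|)^N\|\varphi(x)\|\,dx$ and $\sup_x\|\partial_x^\gamma\varphi(x)\|$, $|\gamma|\le N$, are at most $C\|\varphi\|_s$. This gives the first assertion. For the second, we write
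$$\lk W^n\varphi,\psi\rk=\rho_O^n\int\lk E^n\varphi(x),\psi(A^{-n}x)\rk\,dx$$
and apply Taylor's formula to $\psi$. Since $\|A^{-n}\|\le\kappa^{-n}$ and $\rho_O\le1$, the result follows from \eqref{eq-eigen}.
\end{proof}

To pass from $W$ to $U$, observe that $\alpha$ permutes the neutral orbits in $\cO$. The unitary operator
$$S_n=W^{-n}U^n:\cH_{O\circ\alpha^{-n}}\to\cH_O$$
implements $\upsilon^n$, which is a polynomial in $n$. So \eqref{eq-implement} gives
\begin{equation}\label{eq-Sn}
\|S_n^{\pm1}\varphi\|_s\le C(1+|n|)^C\|\varphi\|_s\qquad(n\in\ZZ),
\end{equation}
with $C$ depending on $s$ but not on $O$. For lower bounds we shall use

\begin{lemma}\label{lem-baire}
Let $\rho>0$, let $\ell_n$ be continuous linear functionals on $C^\infty(M)$, and let $u_n$ be a sequence in $C^\infty(M)$ each of whose Sobolev norms grows at most polynomially. If $\liminf\rho^{-n}|\ell_n(u_n)|>0$, then there is $u\in C^\infty(M)$ with $\limsup|\ell_n(u)|^{1/n}\ge\rho$.
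\end{lemma}

\begin{proof}
Otherwise $C^\infty(M)$ is the union of the closed, convex and symmetric sets
$$\{u:|\ell_n(u)|\le m(\rho-1/m)^n\text{ for all }n\},\qquad m\in\NN,\ m>1/\rho.$$
By Baire's theorem one of them is a neighbourhood of $0$. Then $|\ell_n(u_n)|\le C(\rho-1/m)^n\|u_n\|_s$ for some $C$ and $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bands}]
We define
\begin{equation}\label{eq-B}
B_\rho(u,v)=\sum_{O\text{ neutral}}\ \sum_{a:\ \rho_O|\lambda^{-a}|=\rho}\lk\Lambda_au_O,\Lambda_a'v_O\rk .
\end{equation}
Only multi-indices with $\kappa^{-|a|}\ge\rho$ occur. We have $(U^nu)_O=W^nS_nu_{O\circ\alpha^{-n}}$. By \eqref{eq-eigen}, \eqref{eq-Sn} and Lemma \ref{lem-taylor}, the contribution of $O$ to $B_\rho(U^nu,v)$ is therefore at most
$$C(1+|n|)^C\rho^n\|u_{O\circ\alpha^{-n}}\|_s\|v_O\|_s .$$
By the Cauchy--Schwarz inequality, \eqref{eq-B} converges and satisfies the second estimate of the theorem.

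Given $\varepsilon$, choose $N$ with $\kappa^{-N}<\varepsilon$, and apply Lemma \ref{lem-taylor} to $\varphi=S_nu_{O\circ\alpha^{-n}}$ and $\psi=v_O$. The terms with $\rho_O|\lambda^{-a}|\ge\varepsilon$ add up to $\sum_{\rho\ge\varepsilon}B_\rho(U^nu,v)$. The other terms with $|a|<N$ and the remainders involve finitely many exponential rates, all smaller than $\varepsilon$. So their sum over $O$ is at most $C\varepsilon^n\|u\|_s\|v\|_s$. Together with Corollary \ref{cor-negligible} this gives the first estimate.

Finally, let $\rho=\rho_O|\lambda^{-a}|$ and let $h=h_0\otimes T$ with a unit vector $T\in\cM_O$. Choose a smooth $v\in\cH_O$ which equals $\overline{w(x)^a}\,h$ near $x=0$. Then $\Lambda_a'v=h$ and all other Taylor coefficients of $v$ vanish, so $\lk U^nu,v\rk=O(n^C\rho^n)$ for every $u$. Choose a smooth $\varphi\in\cH_O$ with $\Lambda_a\varphi=h$. Then $\lk U^nS_n^{-1}\varphi,v\rk=\lk W^n\varphi,v\rk$ has modulus $\rho^n(1+o(1))$, and the last assertion follows from Lemma \ref{lem-baire}.
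\end{proof}

\section{The resonances}\label{sec-res}

\begin{remark}\label{rem-unique}
If an absolutely convergent sum $\sum_{|z|=1}c_zz^n$ tends to $0$ as $n\to\infty$, then all $c_z$ vanish, as one sees by averaging against $z^{-n}$. We apply this to the largest radius and the highest power of $n$ and then repeat. It follows that if a sequence has an expansion as in the introduction and is $o(\rho^n)$, then all its coefficients with $|z|\ge\rho$ vanish. In particular the forms $P_{z,i}$ are unique. Moreover, such a sequence is $O(\theta^n)$ for some $\theta<\rho$.
\end{remark}

Both remaining theorems depend on the action of $\g^0$ on the leading band of an orbit. The relevant functionals are those invariant under the unstable subgroup, as in \cite{FF,For} for the Heisenberg group. We return to the notation of \S\ref{sec-model}, with $f=f_O$, and we regard $\Lambda_0$ as a map from $\cS$ onto $\cS(\RR^q)$. Note that $f$ vanishes on $\g^\pm$.

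We first construct one such functional. Put $G_i^+=\exp(\g_i\cap\g^+)$. By the last step in the proof of Proposition \ref{prop-model}, applied to $V_r$ in place of $\cV$, we may realize $\pi_r$ on $L^2(\RR^{p'}\times\RR^{q'})$ in such a way that $G_r^+$ acts by translations in the first group of variables. Define
$$\ell_r(\varphi)=\int_{\RR^{p'}}\varphi(x,0)\,dx,\qquad
\ell_i(F)=\int_{G_{i+1}^+\backslash G_i^+}\ell_{i+1}(F(g))\,dg=\int_{V_i\cap\g^+}\ell_{i+1}(\varphi(v))\,dv .$$
By induction, $\ell_i$ is a well defined, nonzero, continuous and $G_i^+$-invariant functional on $\cS_i$. If $Y\in\g(f)\cap\g^0$, then $Y\in\fz_r$, so $\pi_r(\exp Y)$ is the scalar $e(f(Y))$. Moreover, conjugation by $\exp Y$ preserves each $G_i^+$ and is trivial on $G_{i+1}^+\backslash G_i^+$. It follows by induction that $\ell=\ell_0$ satisfies
\begin{equation}\label{eq-ell}
\ell\circ d\pi(Y)=2\pi if(Y)\,\ell\qquad(Y\in\g(f)\cap\g^0).
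\end{equation}

\begin{lemma}\label{lem-top}
We have $\ker\Lambda_0=d\pi(\g^+)\cS$, so that $\g^0$ acts on $\cS/\ker\Lambda_0=\cS(\RR^q)$. Moreover:
\begin{enumerate}
\item The image of $\cU(\g^0_\CC)$ is the algebra $\cW_q$ of differential operators on $\RR^q$ with polynomial coefficients.
\item The kernel of the action of $\g_\CC^0$ is the complexification of the largest ideal $\fn_f$ of $\g^0$ in $\ker f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We grade $\cU(\g_\CC)$ and its quotient $\cW$ by the moduli of the eigenvalues of $\sigma$, which we call weights. On $\cW$ the action of $\sigma$ is $D\mapsto W_\sigma^{-1}DW_\sigma$. So the $\partial_{x_j}$ are sums of elements of weight $>1$, the $x_j$ are sums of elements of weight $<1$, and $y_j,\partial_{y_j}$ have weight $1$. By the Poincar\'e--Birkhoff--Witt theorem, an element of $\cU(\g_\CC)$ of weight $>1$ lies in $\g^+\cU(\g_\CC)$, and one of weight $1$ lies in $\cU(\g^0_\CC)+\g^+\cU(\g_\CC)$. In the same way, an element of $\cW$ of weight $>1$ lies in $\sum_j\partial_{x_j}\cW$, and one of weight $1$ lies in $\cW_q+\sum_j\partial_{x_j}\cW$. Since $d\pi$ is surjective in each weight, we get $d\pi(\g^+)\cW=\sum_j\partial_{x_j}\cW$. As $\sum_j\partial_{x_j}\cS=\ker\Lambda_0$, this proves the first assertion and (1).

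For (2) note that $Y\in\g^0$ lies in $\g(f)$ as soon as $f([Y,\g^0])=0$. Thus $\fn_f\subseteq\g(f)$. We may regard $\ell$ as a functional on $\cS(\RR^q)$. Since $\fn_f$ is an ideal, \eqref{eq-ell} shows that it annihilates the right $\cW_q$-module generated by $\ell$. This module is faithful, because $\cW_q$ is a simple algebra. Hence $\fn_f$ acts trivially.

Conversely, let $\fk\subseteq\g_\CC^0$ be the kernel. If $f(\fk)\neq0$, then the last term of the series $\fk,[\g^0,\fk],\dots$ on which $f$ does not vanish lies in $(\g(f)\cap\g^0)_\CC$. This contradicts \eqref{eq-ell}. So $f$ vanishes on the ideal $\fk+\bar\fk$, which gives (2).
\end{proof}

The common kernel of the rational $\sigma$-fixed functionals is $(\sigma-1)\g$. The ideal $\fn_f$ does not change if $f$ is multiplied by a nonzero scalar or conjugated by an element of $\exp\g^0$. Hence Remark \ref{rem-facts}(a) and Lemma \ref{lem-conj} give
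\begin{equation}\label{eq-n}
\fn=\bigcap_{O\in\cO\text{ neutral}}\fn_{f_O}.
\end{equation}
Note also that $\alpha$ is semisimple on $\g^0/\fn$ if and only if $\nu(\g^0)\subseteq\fn$.

\begin{lemma}\label{lem-unipotent}
Suppose that $\nu(\g^0)\subseteq\fn$. Then $\upsilon$ fixes $f$, and $W_\upsilon$ can be chosen such that it commutes with $W_\sigma$ and satisfies $\Lambda_0W_\upsilon=\Lambda_0$.
\end{lemma}

\begin{proof}
We have $f\circ\nu=0$, since $f$ vanishes on $\fn$ and on $\g^\pm$. Moreover, $\fn\subseteq\g(f)\cap\ker f\subseteq\fj_r$. So the action of $\upsilon$ on $V_r$ is trivial on $V_r\cap\g^0$, and it preserves the two dual spaces $V_r\cap\g^\pm$. In the above realization of $\pi_r$ we may therefore take for $W_\upsilon^{(r)}$ a unipotent substitution in the first $p'$ variables. It commutes with $W_\sigma^{(r)}$ and preserves $\ell_r$. By \eqref{eq-W}, $W_\upsilon$ commutes with $W_\sigma$. Since $\upsilon$ preserves the measures on the groups $G_{i+1}^+\backslash G_i^+$, we also get $\ell\circ W_\upsilon=\ell$.

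As $\upsilon$ preserves $\g^+$, the operator $W_\upsilon$ induces a continuous operator on $\cS(\RR^q)$. By Lemma \ref{lem-top}(2) this operator commutes with $\g^0$, and hence with $\cW_q$. The Gaussian $h_0$ spans the common kernel of the annihilation operators, and $\cW_qh_0$ is dense. Thus the induced operator is a scalar, and $\ell\circ W_\upsilon=\ell$ shows that this scalar is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-resonances}]
Let $O\in\cO$ be neutral. By Lemma \ref{lem-unipotent}, $\alpha$ fixes $f_O$, and we may take $W_\alpha=W_\sigma W_\upsilon$. Then $\Omega T=UTW_\alpha^{-1}$ defines a unitary operator on $\cM_O$, and
$$U|_{\cH_O}=W_\alpha\otimes\Omega .$$
(Such a factorization is also used by Bekka and Guivarc'h in \cite{BG}.) An intertwiner $T$ is determined by the continuous $\Gamma$-invariant functional $\Theta_T(\varphi)=(T\varphi)(\Gamma e)$ on $\cS$, and we have $\Theta_{\Omega T}=\Theta_T\circ W_\alpha^{-1}$. By Lemma \ref{lem-theta} in the appendix, $\Omega$ has finite order. Let $T_1,\dots,T_{m(O)}$ be an orthonormal eigenbasis of $\cM_O$, with eigenvalues $\zeta_1,\dots,\zeta_{m(O)}$.

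Let $a\in\NN_0^p$. Multiplication by $w^a$ is a product of $|a|$ tame operators; write it accordingly as $d\pi(D_a)$. Lemma \ref{lem-unipotent} gives
$$\Lambda_aW_\upsilon^n=\Lambda_0W_\upsilon^n\,d\pi(\upsilon^nD_a)=\sum_{i\ge0}n^i\Lambda_{a,i},\qquad\text{where }\Lambda_{a,i}=\frac1{i!}\Lambda_0\,d\pi(\nu^iD_a).$$
The number of terms is bounded in terms of $|a|$. The elements $\nu^iD_a$ have bounded degree and coefficients of size $|O|^{O(1)}$, so $\|\Lambda_{a,i}\varphi\|\le C\|\varphi\|_s$ uniformly in $O$. Using \eqref{eq-eigen} and Parseval's identity, we obtain
$$\lk\Lambda_aU^nu_O,\Lambda_a'v_O\rk=\sum_{i,b,l}n^i\,z_{O,a,b,l}^n\,\lk\Lambda_{a,i}u_O,h_b\otimes T_l\rk\,\lk h_b\otimes T_l,\Lambda_a'v_O\rk,$$
where
$$z_{O,a,b,l}=\zeta_l\,\rho_O\,\lambda^{-a}\prod_{j=1}^q\lambda_{p+j}^{-b_j-1/2}.$$
The number $\rho_O$ differs from $\prod_{j\le p}\lambda_j^{-1/2}$ by a fourth root of unity. Therefore $z_{O,a,b,l}=\zeta_{O,l}\,z(O,(a,b))$ with roots of unity $\zeta_{O,l}$.

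Let $P_{z,i}(u,v)$ be the sum of the above coefficients over all $(O,a,b,l)$ with $z_{O,a,b,l}=z$. For $|z|\ge\varepsilon$ only finitely many $a$ and $i$ occur. By the Cauchy--Schwarz inequality in $b$, $l$ and $O$, the absolute values of all these coefficients have sum at most $C\|u\|_s\|v\|_s$. By \eqref{eq-B} we have
$$B_\rho(U^nu,v)=\sum_{|z|=\rho,\,i}P_{z,i}(u,v)\,n^iz^n,$$
so Theorem \ref{thm-bands} yields a resonance expansion. The functionals $u\mapsto\lk\Lambda_au_O,h_b\otimes T_l\rk$ are linearly independent. The functionals $v\mapsto\lk\Lambda_a'v_O,h_b\otimes T_l\rk$ have a dual system, consisting of smooth vectors which equal $\overline{w(x)^a}\,h_b\otimes T_l$ near $0$. So the rank of $P_{z,0}$ is the number of quadruples with $z_{O,a,b,l}=z$. Finally, if $\nu=0$, then only $i=0$ occurs.
\end{proof}

For the converse we use a commutator argument, of the sort that is familiar from the study of unipotent flows.

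\begin{proof}[Proof of Theorem \ref{thm-converse}]
Since $\nu$ is nilpotent, commutes with $\sigma$ and is nonzero on $\g^0/\fn$, there is $X\in\g^0_\CC$ such that
$$\sigma X=\mu X,\quad|\mu|=1,\qquad Y:=\nu X\notin\fn_\CC,\qquad\nu Y\in\fn_\CC .$$
By \eqref{eq-n} and Lemma \ref{lem-top} we can fix a neutral $O\in\cO$ for which $Y$ acts nontrivially on $\cS(\RR^q)$. Put $\rho=\rho_O$. In the rest of the proof, $u$ ranges over $C^\infty(M)$ and $v$ over the smooth vectors of $\cH_O$. By Lemma \ref{lem-taylor} and \eqref{eq-Sn} there are $\theta<\rho$ and $s,t\in\NN$ such that
\begin{equation}\label{eq-leading}
\lk U^nu,v\rk=\lk\Lambda_0(U^nu)_O,\Lambda_0'v\rk+O(\theta^n\|u\|_s\|v\|_s)=O(n^t\rho^n).
\end{equation}
If $Z\in\fn_\CC$, then $U^nZu=(\alpha^{-n}Z)U^nu$, and the $O$-component of this function is killed by $\Lambda_0$. Hence $\lk U^nZu,v\rk=O(\theta^n)$. Now
$$XU^n=U^n\alpha^n(X)=\mu^nU^n\Big(X+nY+\sum_{i\ge2}\frac{n^i}{i!}\nu^iX\Big),$$
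and the formal adjoint of $X$ is $-\bar X$. It follows that
\begin{equation}\label{eq-gain}
n\,|\lk U^nYu,v\rk|\le|\lk U^nXu,v\rk|+|\lk U^nu,\bar Xv\rk|+O(n^C\theta^n).
\end{equation}

We claim that $\lk U^nY^{jc}u,v\rk=O(n^{t-j}\rho^n)$ for all $j\ge0$ and all $u,v$, where $c$ is the step of $\g$. For $j=0$ this is \eqref{eq-leading}. Since $(\ad Y)^cX=0$, both $Y^{(j+1)c-1}$ and $XY^{(j+1)c-1}$ lie in $Y^{jc}\cU(\g_\CC)$. So the claim for $j+1$ follows from that for $j$ by applying \eqref{eq-gain} to $Y^{(j+1)c-1}u$. For $m=(t+1)c$ we conclude that
$$\lk U^nY^mu,v\rk=o(\rho^n)\quad\text{for all $u$ and $v$.}$$

On the other hand, $\cW_q$ has no zero divisors, so there is a smooth $\varphi\in\cH_O$ with $\Lambda_0Y^m\varphi\neq0$. Choose $v$ such that $\Lambda_0'v$ is an eigenvector of $E$ which is not orthogonal to $\Lambda_0Y^m\varphi$. For $u_n=S_n^{-1}\varphi$ we have $U^nY^mu_n=W^n(\upsilon^{-n}Y)^m\varphi$, and $\upsilon^{-n}Y-Y\in\fn_\CC$. Therefore
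$$\Lambda_0U^nY^mu_n=\rho^nE^n\Lambda_0Y^m\varphi .$$
By \eqref{eq-leading} and \eqref{eq-Sn}, the sequence $\rho^{-n}|\lk U^nY^mu_n,v\rk|$ has a positive limit. Lemma \ref{lem-baire} now provides $u$ such that $\rho^{-n}\lk U^nY^mu,v\rk$ does not decay exponentially. The pair $(Y^mu,v)$ has the required properties, and Remark \ref{rem-unique} shows that there is no resonance expansion.
\end{proof}

\section{Examples}\label{sec-ex}

In each example below, $\alpha$ preserves a full Lie subring $\g_\ZZ$ of $\g$. We take for $\Gamma$ any $\alpha$-invariant lattice commensurable with $\exp(N\g_\ZZ)$, where $N$ is so divisible that the latter set is a group.

\begin{example}
Let $G$ be the Heisenberg group of dimension $2k+1$, and let $\alpha$ be given by a matrix in $\operatorname{Sp}(2k,\ZZ)$ which has no root of unity as an eigenvalue. The nonzero neutral orbits are those with a nontrivial central character.

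If the matrix is hyperbolic, possibly with Jordan blocks, then Theorem \ref{thm-resonances} applies. For $k=1$ it gives the circles of radius $|\lambda|^{-a-1/2}$ found in \cite{Fau,For,BK}. In this case the fact that $\Omega$ has finite order is the periodicity of the quantized cat map, due to Hannay and Berry \cite{HB}.

If $k=2$ and the eigenvalues are the conjugates $\lambda^{\pm1},\mu^{\pm1}$ of a Salem number $\lambda$, then the theorem applies as well. The resonances $\zeta_{O,l}\lambda^{-a-1/2}\mu^{-b-1/2}$ of a single orbit are now dense in each of their circles.
\end{example}

\begin{example}
Let $\g$ be the free nilpotent Lie algebra of step four on two generators, and let $\alpha$ be induced by a matrix in $\operatorname{SL}(2,\ZZ)$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$, and eigenvectors $X,Y$. Then $\alpha$ is semisimple, and $\g^0$ is spanned by
$$Z=[X,Y]\quad\text{and}\quad Z'=[X,[Y,Z]]=[Y,[X,Z]].$$
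Let $f\ne0$ be fixed by $\alpha$. If $f(Z')=0$, then the orbit of $f$ has dimension two and $\lambda_1=\lambda$. If $f(Z')\neq0$, then $\g/\g(f)$ has the basis $X,Y,[X,Z],[Y,Z]$, and $\lambda_1=\lambda_2=\lambda$. Both types occur by Remark \ref{rem-facts}(a). So the resonances are roots of unity times the numbers $\lambda^{-j/2}$, $j\in\NN_0$, and every $j$ occurs. The circles with even $j>0$ are absent in steps two and three.
\end{example}

\begin{example}
Let $R=\RR[\tau]/(\tau^2)$, and let $\g=R^2\oplus R$ be the Heisenberg algebra over $R$, with the integral structure given by $\ZZ[\tau]$. Let $\sigma$ act on $R^2$ by the matrix of the previous example and trivially on the centre $R$. Let $\upsilon$ be multiplication by $1+\tau$ on $R^2$ and by $1+2\tau$ on the centre. Then $\alpha=\sigma\upsilon$ is hyperbolic on $\g/[\g,\g]$, so it is ergodic and exponentially mixing by \cite{GS}. But $\g^0$ is the centre, $\fn=0$, and $\alpha$ has a Jordan block on $\g^0$. By Theorem \ref{thm-converse}, this automorphism of a six-dimensional nilmanifold has no resonance expansion.
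\end{example}

\section{Appendix on lattice-invariant distributions}

It remains to prove the lemma which was used to show that $\Omega$ has finite order. We keep the notation of \S\ref{sec-model}, and we assume that $\alpha$ fixes $f$. The inductive step follows the description of multiplicity spaces by double cosets, due to Howe \cite{How2} and Richardson \cite{Ric}. The induction starts from the classical transformation law for theta series, in the following form (see \cite{LV} and \cite[\S8]{Mum}): \emph{if a matrix in $\operatorname{Sp}(2k,\ZZ)$ is congruent to the identity modulo $2$, then its Weil operators multiply the distribution $\vartheta=\sum_{x\in\ZZ^k}\delta_x$ by a root of unity.}

We say that a statement holds \emph{for divisible $j$} if it holds for all integral multiples $j$ of some positive integer. A lattice in $G_i$ will be called \emph{rational} if it lies in $\exp\g_\QQ$.

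\begin{remark}\label{rem-divisible}
Since $\alpha$ preserves a lattice in $\g_\QQ$, the following hold for divisible $j$.\\
{\bf (a)} In a given rational basis of an invariant rational subquotient of $\g$, the matrix of $\alpha^j$ is integral and congruent to the identity modulo a given integer.\\
{\bf (b)} For a given rational lattice $\Gamma'$ in $G_i$ and a given $g\in G_i\cap\exp\g_\QQ$ we have $\alpha^j(g)\in g\Gamma'$. This follows from (a) and the Campbell--Hausdorff formula, because $\log\Gamma'$ contains an additive lattice. Applying this to generators of $\Gamma'$, we also get $\alpha^j(\Gamma')=\Gamma'$.
\end{remark}

\begin{lemma}\label{lem-theta}
Let $0\le i\le r$, and let $\Theta$ be a continuous linear functional on $\cS_i$ which is invariant under a rational lattice $\Gamma'$ in $G_i$. Then $\Theta\circ(W_\alpha^{(i)})^j=\Theta$ for divisible $j$.
\end{lemma}

\begin{proof}
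We write $W_i$ for $W_\alpha^{(i)}$ and use descending induction on $i$.

Let $i=r$. If $V_r=0$, then $W_r$ is a root of unity. Otherwise we realize $\pi_r$ on $L^2(\RR^k)$, where now $2k=\dim V_r$, by means of a rational symplectic basis of $V_r$. For some $m\in\NN$, the distribution $\Theta$ is invariant under translation by $m\ZZ^k$ and under multiplication by the functions $e(mx_l)$. So it is a measure on $m^{-1}\ZZ^k$ which is periodic modulo $m\ZZ^k$. It is therefore a finite linear combination of distributions $\vartheta_Y=\vartheta\circ\pi_r(\exp Y)$ with rational $Y\in V_r$. We have
$$\vartheta_Y\circ W_r^j=\vartheta\circ W_r^j\circ\pi_r(\exp\alpha^jY),$$
where $\alpha$ acts on $V_r\cong(\g_r\cap\ker f)/\fj_r$. For divisible $j$, the distribution $\vartheta\circ W_r^j$ is a root of unity times $\vartheta$, and the vector $\alpha^jY-Y$ is integral. Since $\vartheta_{Y'}=\pm\vartheta$ for integral $Y'$, the commutation relations show that $\vartheta_Y\circ W_r^j$ is a root of unity times $\vartheta_Y$. A further power of $W_r$ thus fixes the finitely many $\vartheta_Y$ involved.

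Now let $i<r$. Choose a rational basis $(Z_l)$ of $V_i'$ with $\exp Z_l\in\Gamma'$ and $f(Z_l)\in\ZZ$. The functions $t_l(v)=f([v,Z_l])$ are rational coordinates on $V_i$, and $\pi_i(\exp Z_l)$ is multiplication by $e(t_l)$. So $\Theta$ is annihilated by the functions $e(t_l)-1$. Their common zero set is a rational lattice $\Delta\subseteq V_i$, and near each point of $\Delta$ they generate the ideal of that point. Hence, for $F\in\cS_i$ with compact support modulo $G_{i+1}$, we have
$$\Theta(F)=\sum_{g\in G_{i+1}\backslash G_i}\Theta_g(F(g)),$$
with unique continuous functionals $\Theta_g$ on $\cS_{i+1}$ which vanish for $g\notin G_{i+1}\exp\Delta$. These functionals determine $\Theta$, and they satisfy
$$\Theta_{hg}\circ\pi_{i+1}(h)=\Theta_g=\Theta_{g\gamma}\qquad(h\in G_{i+1},\ \gamma\in\Gamma').$$
The same description, with the same $\Delta$, applies to every $\Gamma'$-invariant functional. By Remark \ref{rem-divisible}, it applies to $\Theta\circ W_i^j$ for divisible $j$. Since $\alpha$ has determinant $\pm1$ on $\g_i/\g_{i+1}$, formula \eqref{eq-W} gives
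\begin{equation}\label{eq-transport}
(\Theta\circ W_i^j)_{\alpha^j(g)}=\Theta_g\circ W_{i+1}^j .
\end{equation}

The image of $\Gamma'$ in $G_i/G_{i+1}\cong V_i$ is commensurable with $\Delta$. So $\exp\Delta$ is covered by finitely many double cosets $G_{i+1}g\Gamma'$ with $g\in\exp\Delta$. For each of these $g$, the functional $\Theta_g$ is invariant under the rational lattice $G_{i+1}\cap g\Gamma'g^{-1}$. By induction and Remark \ref{rem-divisible}, we have $\Theta_g\circ W_{i+1}^j=\Theta_g$ and $\alpha^j(g)\in g\Gamma'$ for divisible $j$. Then \eqref{eq-transport} reads $(\Theta\circ W_i^j)_g=\Theta_g$ for all these $g$, and the lemma follows.
\end{proof}

\end{document}
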